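\documentclass[pra,amsmath,amssymb]{revtex4}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\esp}{e_{\rm sp}}

\begin{document}

\title{Bubble crystals at the collapse boundary of dipolar two-component Bose gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a rapidly rotating two-component Bose gas with contact and dipolar interactions in the lowest Landau level, minimizing over all states. In terms of the intracomponent and intercomponent couplings $\alpha$ and $\beta$, the gas is stable exactly when $\delta=\min\{\alpha,(\alpha+\beta)/2\}-\sqrt{\pi/2}$ is non-negative. We prove that as $\delta\to0$ the ground states converge, after rescaling, to a triangular crystal of equal bubbles with $0.861\,\delta^{-2/3}$ vortices per bubble. No lattice with one vortex per cell survives in this limit. The bubbles are evenly mixed on one side of the line $\alpha=\beta$ and contain a single component on the other. The dimensionless energy at filling factor $\nu$ is $1.291\,\delta^{1/3}+0.760\,\delta-(\alpha-\sqrt{\pi/2})/2\nu+o(\delta)$, with constants given in closed form. In mean-field theory, $\nu=\infty$, these results hold along the entire collapse boundary. For the full many-body Hamiltonian they hold at every filling factor, provided $\alpha-\beta$ does not exceed a constant times $\delta$.
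\end{abstract}

\maketitle

Rapid rotation confines a trapped Bose gas to the lowest Landau level (LLL), where the kinetic energy is frozen and the interactions alone select the ground state \cite{ho}. Dipolar atoms are of particular interest in this regime. Their contact repulsion can be tuned down until the long-range force controls the structure of the gas, and tuning it further makes the gas collapse.

Most of what is known about these structures comes from comparing periodic states. Mueller and Ho \cite{mueller} compared two-component lattices with one vortex of each component per cell, and Zhang and Zhai \cite{zhang} did the same for one dipolar component. Ghazanfari, Kele\c{s} and Oktel \cite{gko} combined the two problems and found seven lattice phases and a collapse region. Binary dipolar mixtures have also been studied by solving the Gross-Pitaevskii equations numerically \cite{kumar}. For one component, Cooper, Rezayi and Simon \cite{crs} allowed larger unit cells and found numerically that bubble crystals, with four to eight vortices per bubble, appear on the approach to collapse. They expected this sequence to continue indefinitely. Bubble states were also seen beyond the weak-interaction limit \cite{komineas} and in exact diagonalization of small systems \cite{crs,seki}, and they resemble electron phases in high Landau levels \cite{koulakov}. Rigorous results have recently been obtained for contact interactions. Luo and Wei \cite{luowei} proved the Mueller-Ho classification within the class of lattices, and the one-component problem has been treated without a lattice ansatz \cite{abrikosov}. To our knowledge, no dipolar vortex phase has been proved to be a ground state, and the asymptotic energy and size of the bubbles have not been determined.

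In this report we locate the collapse boundary of the model of Ref.~\cite{gko} exactly, and we determine the ground state as this boundary is approached. We assume neither periodicity nor condensation. The results are stated in points i)--iv) after the derivation. We use the Fourier method of Cohn and Kumar \cite{cohnkumar}, with the sharp auxiliary functions recently constructed for the triangular lattice \cite{openai}. The idea of identifying a minimizer through narrow Gaussians and disk packing is taken from Faulhuber and Petersen \cite{faulhuber}, and a related droplet crystallization theorem is known for the classical liquid drop model \cite{drop}. In our problem the formation of the bubbles, the equality of their populations and their finite width must all be deduced from the LLL constraint.

We consider a thin gas of two species of equal mass and density, with equal dipoles normal to the plane. Lengths are measured in units of $\sqrt{\pi}a_\perp$, where $a_\perp$ is the oscillator length, so that there is one vortex per unit area. Points of the plane are identified with complex numbers. An LLL function is then an entire function of $x$ times $e^{-\pi|x|^2/2}$. We impose magnetic periodic boundary conditions on a square of integer area $N_v$, with period lattice $\Gamma=\sqrt{N_v}\,\mathbb{Z}^2$. There are $N/2$ bosons of each component $\sigma=1,2$, and the filling factor is $\nu=N/N_v$. The Hamiltonian is the LLL projection of
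\be\label{ham}
H=\sum_{i<j}V_{\sigma_i\sigma_j}(x_i-x_j),\qquad
V_{\sigma\sigma'}(x)=\frac1{N_v}\sum_{p\in\Gamma^*}\left(\alpha_{\sigma\sigma'}-2\sqrt{\pi}\,|p|\right)e^{2\pi ip\cdot x},
\ee
where $\Gamma^*$ is the dual lattice, $\alpha_{11}=\alpha_{22}=\alpha$ and $\alpha_{12}=\alpha_{21}=\beta$. The couplings $\alpha$ and $\beta$ are those of Ref.~\cite{gko}. They measure the contact interactions, including the short-range part of the dipolar force, relative to the dipolar strength.

The energy of a state depends only on its pair functions
\be
g_{\sigma\sigma'}(z)=\frac1{\nu^2N_v}\Big\langle\sum_{i\ne j,\ \sigma_i=\sigma,\ \sigma_j=\sigma'}\ \sum_{\omega\in\Gamma}\delta^{(2)}(x_i-x_j-z-\omega)\Big\rangle ,
\ee
which are smooth and periodic. We write $g_\parallel=g_{11}+g_{22}$, $g_\perp=g_{12}+g_{21}$ and $g=g_\parallel+g_\perp$, and denote the Fourier coefficients of $g$ by $g_p$. The dimensionless energy is
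\be\label{energy}
e=\frac{2\langle H\rangle}{\nu^2N_v}=\alpha g_\parallel(0)+\beta g_\perp(0)-2\sqrt\pi\sum_{p\in\Gamma^*}|p|\,g_p .
\ee
Mean-field theory is included as the case $\nu=\infty$. There a state is a pair of LLL functions $\psi_\sigma$ whose densities $\rho_\sigma=|\psi_\sigma|^2$ have mean $1/2$, and $g_{\sigma\sigma'}(z)$ is the average of $\rho_\sigma(x+z)\rho_{\sigma'}(x)$ over $x$. For lattices with one vortex of each component per cell, Eq.~(\ref{energy}) is one half of the function $\alpha I+\beta I_{12}-D$ minimized in Ref.~\cite{gko}. We denote by $e_0$ the minimum of $e$ over all states.

Let $\cL$ be the triangular lattice of unit cell area, whose spacing is $d=(4/3)^{1/4}$. A prime on a sum will exclude the origin. We define
\be
\alpha_c=\sqrt{\frac\pi2},\qquad
\delta=\min\Big\{\alpha,\frac{\alpha+\beta}2\Big\}-\alpha_c,\qquad
\kappa=\max\Big\{\frac{\alpha-\beta}2,0\Big\},\qquad
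c=\frac1{2\pi^{3/2}},\qquad
\zeta_n={\sum_{x\in\cL}}'|x|^{-n}.
\ee
Then $\delta+\kappa=\alpha-\alpha_c$, and the standard lattice sums are $\zeta_3\simeq8.893$ and $\zeta_5\simeq4.72$. For $\delta>0$ we also set
\be\label{qdef}
q=L^2=\left(\frac{c\,\zeta_3}{\delta}\right)^{2/3}.
\ee
By the \emph{collapse limit} we mean any sequence of systems for which, with a fixed constant $C$,
\be\label{limit}
\delta\to0^+,\qquad N_v\delta^4\to\infty,\qquad |\alpha|,\ |\beta|,\ 1/\nu\le C,\qquad\text{and}\quad \kappa\le C\delta\ \text{ if }\nu<\infty .
\ee
In particular, the thermodynamic limit may be taken first. Below, $C$ also stands for other constants depending only on these bounds.

We begin by writing the energy in a form with a positive dipolar part. Put $x_i=x+z/2$ and $x_j=x-z/2$. At fixed $x$ and fixed remaining coordinates, the squared wave function is $e^{-\pi|z|^2/2}$ times the squared modulus of an entire function of $z$. The average of such a squared modulus over a circle is at least its value at the center. After integrating over the other variables, we obtain
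\be\label{lll}
u_{\sigma\sigma'}(z)\equiv\bar g_{\sigma\sigma'}(|z|)-g_{\sigma\sigma'}(0)\,e^{-\pi|z|^2/2}\ \ge\ 0 ,
\ee
where the bar denotes the angular average. In mean-field theory the same argument applies to $\psi_\sigma(x+z/2)\psi_{\sigma'}(x-z/2)$. The function $u_{\sigma\sigma'}$ describes the pairs with nonzero relative angular momentum \cite{haldane}, and it is $O(|z|^2)$ at the origin. Let $u$ be its sum over the components, and let $U=\int u(z)|z|^{-3}d^2z$. Since $c\int(1-\cos2\pi p\cdot z)|z|^{-3}d^2z=2\sqrt\pi|p|$, the last term of Eq.~(\ref{energy}) equals $c\int[\bar g(|z|)-g(0)]\,|z|^{-3}d^2z$. Using $c\int(1-e^{-\pi|z|^2/2})|z|^{-3}d^2z=\alpha_c$, we find
\be\label{split}
e=\delta\,g(0)+cU+\esp,\qquad
\esp=\begin{cases}(\beta-\alpha)\,g_\perp(0),&\beta\ge\alpha,\\[2pt] \kappa\,[g_\parallel(0)-g_\perp(0)],&\beta<\alpha.\end{cases}
\ee
Clearly $\esp\ge0$ for $\beta\ge\alpha$. The same holds for all $\beta$ when $\nu=\infty$, because $g_\parallel(0)-g_\perp(0)$ is then the mean of $(\rho_1-\rho_2)^2$.

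The second general property that we need is positivity of the structure factors. We have $g_p=N^{-2}\langle|\sum_je^{2\pi ip\cdot x_j}|^2\rangle-N^{-1}$, and the same formula with signs $(-1)^{\sigma_j}$ in the sum gives the coefficients of $g_\parallel-g_\perp$. Let $\chi$ be a real radial Schwartz function with $\hat\chi(p)=\int\chi(z)e^{-2\pi ip\cdot z}d^2z\ge0$. Poisson summation gives
\be\label{pos}
\int\chi\,g\ \ge\ \hat\chi(0)-\frac1\nu\sum_{\omega\in\Gamma}\chi(\omega),\qquad
\int\chi\,(g_\parallel-g_\perp)\ \ge\ -\frac1\nu\sum_{\omega\in\Gamma}\chi(\omega),
\ee
where the integrals extend over the plane. For $\nu=\infty$ these inequalities hold with $1/\nu=0$. Take $\chi=e^{-\pi|z|^2/\lambda^2}\le\lambda^3|z|^{-3}$ in the second one and insert Eq.~(\ref{lll}). The result, valid for every $\lambda>0$ and for either sign of $\alpha-\beta$, is
\be\label{spin}
\esp\ \ge\ -\kappa\Big(\frac12+\frac1{\lambda^2}\Big)\Big(\frac{\theta_\lambda}{\nu}+\lambda^3U\Big),\qquad
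\theta_\lambda=\sum_{\omega\in\Gamma}e^{-\pi|\omega|^2/\lambda^2}.
\ee
Choose $\lambda\le1$ so small that $\kappa(\lambda^3/2+\lambda)\le c$. Then $\theta_\lambda<2$, and Eq.~(\ref{split}) shows that $e$ is bounded below, uniformly in $N_v$, whenever $\delta\ge0$.

An upper bound on $e_0$ is obtained from a crystal of Gaussian bubbles with cell area $s$. Let $s$ and $N_v/s$ be large, and let $M=\nu s$ be an even integer. Set $k_1=\lceil\sqrt{N_v/s}/d\rceil$ and $k_2=2\lceil\sqrt{N_v/3s}/d\rceil$. The lattice generated by $\sqrt{N_v}\,(1/k_1,0)$ and $\sqrt{N_v}\,(1/2k_1,1/k_2)$ contains $\Gamma$ and differs from $\sqrt s\,\cL$ by a strain $O(\sqrt{s/N_v})$. Its number of sites in the box, $k_1k_2$, is even and exceeds $N_v/s$ by a non-negative amount $O(\sqrt{N_v/s})$. For $\beta\ge\alpha$ we put $M$ atoms of one component on each site, using each component for half of the sites. For $\beta<\alpha$ we put $M/2$ atoms of each component on every site. We then remove the surplus atoms from $O(\sqrt{N_v/s})$ sites and call the resulting occupations $n_{\sigma a}$.

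To define the orbitals, let $\phi_a$ be the magnetic periodization of the LLL state of modulus $e^{-\pi|x-a|^2/2}$. In the next estimates, distances are measured on the torus. Two such states in the plane have an overlap of modulus $e^{-\pi|a-b|^2/2}$. Hence the Gram matrix $\mathsf S$ of the $\phi_a$ satisfies $\max_a\sum_b|(\mathsf S-1)_{ab}|e^{|a-b|}\le Ce^{-s}$. This matrix norm is submultiplicative, so $\mathsf S^{-1/2}-1$ obeys a bound of the same form. The orbitals $\Phi_a=\sum_b\phi_b(\mathsf S^{-1/2})_{ba}$ are orthonormal. For the Gaussian states in the plane, the product $\phi_a\phi_b^*$ and its gradient are bounded by $Ce^{-|x-a|-|x-b|-\pi|a-b|^2/8}$. It follows that
\be\label{orb}
\big|\Phi_a\Phi_b^*-\delta_{ab}\,\varrho_a\big|+\big|\nabla\big(\Phi_a\Phi_b^*-\delta_{ab}\,\varrho_a\big)\big|\le Ce^{-s/3}e^{-|x-a|-|x-b|},
\ee
where $\varrho_a$ is the periodization of $e^{-\pi|x-a|^2}$. The Fock state with occupations $n_{\sigma a}$ has the energy
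\be\label{fock}
2\langle H\rangle=\sum_{\sigma,\sigma',a,b}n_{\sigma a}\,(n_{\sigma'b}-\delta_{\sigma\sigma'}\delta_{ab})\,Q_{\sigma\sigma'}\big(|\Phi_a|^2,|\Phi_b|^2\big)
+\sum_{\sigma}\sum_{a\ne b}n_{\sigma a}n_{\sigma b}\,Q_{\sigma\sigma}\big(\Phi_a\Phi_b^*,\Phi_a\Phi_b^*\big),
\ee
where $Q_{\sigma\sigma'}(F,F')=\iint F^*V_{\sigma\sigma'}F'$. Equation~(\ref{ham}) gives $|Q_{\sigma\sigma'}(F,F')|\le C\|F\|_{H^1}\|F'\|_{L^2}$. We apply this to each exchange term, to the total densities $\sum_an_{\sigma a}|\Phi_a|^2$, and to each subtracted self-term. By Eq.~(\ref{orb}), dropping the exchange terms and replacing $|\Phi_a|^2$ by $\varrho_a$ changes $e$ by only $O(s^2e^{-s/3})$.

What remains is the periodization of the interaction between two Gaussian bubbles,
\be
w_{\sigma\sigma'}(x)=\int\big(\alpha_{\sigma\sigma'}-2\sqrt\pi|p|\big)e^{-2\pi|p|^2+2\pi ip\cdot x}\,d^2p .
\ee
At the origin it equals $(\alpha_{\sigma\sigma'}-\alpha_c)/2$. It is the convolution of a kernel equal to $c|x|^{-3}$ away from the origin with a Gaussian of variance $1/\pi$ per coordinate. A Taylor expansion therefore gives $w_{\sigma\sigma'}(x)=c|x|^{-3}+(9c/2\pi)|x|^{-5}+O(|x|^{-7})$ at large distance. For both ways of filling the sites, the on-site contribution to $2\langle H\rangle$ is $[M^2\delta-M(\delta+\kappa)]/2$ per full site. Each depleted site changes $2\langle H\rangle$ by $O(M^2)$. Summing over the lattice, we obtain for either sign of $\delta$
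\be\label{upper}
e_0\le\frac{\delta s}2+\frac{c\zeta_3}{s^{1/2}}+\frac{9c\zeta_5}{2\pi s^{3/2}}-\frac{\delta+\kappa}{2\nu}+O\big(s^{-5/2}+s^{3/2}N_v^{-1/2}\big).
\ee
For $\nu=\infty$ we take $M=s$, regard the $n_{\sigma a}$ as real weights, and use $\psi_\sigma=\sum_a\sqrt{n_{\sigma a}}\,e^{i\vartheta_{\sigma a}}\Phi_a$. Averaging over independent uniform phases gives Eq.~(\ref{fock}) without the term $\delta_{\sigma\sigma'}\delta_{ab}$. Some choice of the phases thus satisfies Eq.~(\ref{upper}) with $1/\nu=0$.

If $\delta<0$, letting first $N_v\to\infty$ and then $s\to\infty$ in Eq.~(\ref{upper}) shows that $e_0\to-\infty$. In the collapse limit we choose an admissible $s=q+O(1)$. The sum of the first two terms is stationary at $s=q$, so
\be\label{upper2}
e_0\le\frac32\,\delta q+\frac{9\zeta_5}{2\pi\zeta_3}\,\delta-\frac{\delta+\kappa}{2\nu}+o(\delta).
\ee

For the lower bound we use the theorem on sharp Gaussian minorants of Ref.~\cite{openai}, whose proof is computer-assisted. It is our only input that is not classical. With $G_t(x)=e^{-\pi t|x|^2}$, it states that for every $t>0$ there is a real radial Schwartz function $f_t$ such that
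\be\label{magic}
f_t\le G_t,\qquad \hat f_t\ge0,\qquad f_t=G_t\ \text{ on }\cL\setminus\{0\},\qquad \hat f_t=0\ \text{ on }\cL^*\setminus\{0\}.
\ee
The two inequalities force $\nabla f_t=\nabla G_t$ and $\nabla\hat f_t=0$ at the respective contact points. The Poisson formula for $\lambda\cL$ and its derivative at $\lambda=1$ then fix the values at the origin,
\be\label{AB}
A_t\equiv\hat f_t(0)=\pi t{\sum_{x\in\cL}}'|x|^2G_t(x),\qquad
B_t\equiv f_t(0)=A_t-{\sum_{x\in\cL}}'G_t(x).
\ee
Note that $f_t\le B_t$ everywhere, since $\hat f_t\ge0$. With the measure $d\tau=2\pi t^{1/2}dt$ we have $\int G_t(x)\,d\tau=|x|^{-3}$, $\int A_t\,d\tau=3\zeta_3/2$ and $\int B_t\,d\tau=\zeta_3/2$.

For any state and any length $\ell>0$, we define the deficit
\be
\cD_t(\ell)=\frac1{\ell^2}\Big[2B_t\,g(0)+\int G_t(z/\ell)\,u(z)\,d^2z+\frac1\nu\Big(B_t+{\sum_{\omega\in\Gamma}}'G_t(\omega/\ell)\Big)\Big]-A_t .
\ee
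The first inequality of Eq.~(\ref{pos}) with $\chi(z)=f_t(z/\ell)$, together with Eq.~(\ref{lll}), gives
\be\label{deficit}
\ell^2\,\cD_t(\ell)\ \ge\ g(0)\int\big[B_t-f_t(z/\ell)\big]e^{-\pi|z|^2/2}\,d^2z+\int(G_t-f_t)(z/\ell)\,u(z)\,d^2z .
\ee
Both integrands are non-negative. The deficit itself involves only explicit functions of $t$, and we may integrate it to find
\be\label{Dint}
\cD(\ell)\equiv\int\cD_t(\ell)\,d\tau=\frac{\zeta_3\,g(0)}{\ell^2}+\ell U-\frac32\zeta_3+\frac{\zeta_3}{2\nu\ell^2}+\frac{\ell\eta}{\nu}\ \ge\ 0,
\ee
where $\eta=\sum'_{\omega\in\Gamma}|\omega|^{-3}=O(N_v^{-3/2})$. At $\ell=L$ the first two terms are proportional to those of Eq.~(\ref{split}). Writing $\cD=\cD(L)$ and $\cD_t=\cD_t(L)$, we arrive at the identity
\be\label{identity}
e=\frac32\,\delta q-\frac{\delta}{2\nu}-\frac{c\eta}{\nu}+\frac{\delta q}{\zeta_3}\,\cD+\esp,\qquad \cD\ge0,
\ee
which holds for every state and every $\delta>0$.

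We now pass to the collapse limit. Call a sequence of states \emph{nearly optimal} if $e\le[\frac32+o(1)]\,\delta q$. Ground states are nearly optimal by Eq.~(\ref{upper2}). For any nearly optimal sequence we claim that
\be\label{small}
\cD\to0,\qquad -\frac{\kappa}{2\nu}-o(\delta)\le\esp\le o(\delta q).
\ee
The lower bound on $\esp$ is immediate for $\nu=\infty$. Otherwise $\kappa\le C\delta$, and Eq.~(\ref{spin}) with $\lambda=1$ gives $cU\le e+C\delta(1+U)$, so that $U\to0$. For each fixed $\lambda$ we also have $\theta_\lambda\to1$. Hence $\esp\ge-\kappa(\frac12+\lambda^{-2})/\nu-o(\delta)$, and $\lambda$ can be taken arbitrarily large. The other two statements follow from Eq.~(\ref{identity}), since $\eta=o(\delta)$ and $q\to\infty$.

A vanishing deficit determines the pair function at distances below the lattice spacing. Fix $0<r<d$. By Eq.~(\ref{AB}), $B_t=O(te^{-\pi td^2})$ for large $t$. There is therefore an interval of $t$ on which $G_t(r)-B_t$ is bounded below by a positive constant. For these $t$, the same constant bounds $G_t-f_t$ from below on the disk of radius $r$. Equation~(\ref{deficit}) then gives $q^{-1}\int_{|z|\le rL}u\to0$. Next let $\gamma=2g(0)/q$. Subtracting $\cD(L)\to0$ from $\cD(\lambda L)/\lambda\ge0$, we find
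\be
(\lambda^{-3}-1)\,\gamma\ \ge\ 3(\lambda^{-1}-1)-o(1)
\ee
for every fixed $\lambda>0$. Letting $\lambda$ approach $1$ from both sides shows that $\gamma\to1$. With Eq.~(\ref{lll}), we conclude that
\be\label{short}
\frac{2g(0)}q\to1,\qquad \frac1q\int_{|z|\le rL}u\to0,\qquad \frac1q\int_{|z|\le rL}g\to1\qquad(0<r<d).
\ee

To describe the spatial structure, we consider a snapshot of the gas. Draw the positions from the squared wave function, repeat them periodically, and shift them by a vector $y$ uniformly distributed in the box. Divide all lengths by $L$ and give each atom the weight $1/\nu q$. This defines two random measures $\mu_1$ and $\mu_2$ on the plane. For $\nu=\infty$ we set $d\mu_\sigma=\rho_\sigma(L\xi-y)\,d^2\xi$ instead. The pair is stationary, and $\mu=\mu_1+\mu_2$ has mean density one. Let $W$ be a bounded region and $\chi\ge0$ a bounded radial function of fixed bounded support. Once the box is large enough,
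\be\label{moment}
\Ex\iint_{\xi\in W}\chi(\xi-\xi')\,d\mu_\sigma(\xi)\,d\mu_{\sigma'}(\xi')=\frac{|W|}q\Big[\int\chi(z/L)\,g_{\sigma\sigma'}(z)\,d^2z+\frac{\delta_{\sigma\sigma'}\chi(0)}{2\nu}\Big].
\ee
Random measures of bounded mean density form a tight family for vague convergence, that is, convergence against compactly supported continuous functions. By Skorokhod's representation theorem, every subsequence thus has a further subsequence that can be realized so that $\mu_\sigma\to\mu_\sigma^\infty$ almost surely \cite{kallenberg}. The limit is stationary. The sum $\mu^\infty=\mu^\infty_1+\mu^\infty_2$ still has mean density one, because Eqs.~(\ref{short}) and (\ref{moment}) bound the local second moments.

By Fatou's lemma and Eq.~(\ref{short}), $\mu^\infty\otimes\mu^\infty$ gives no weight to pairs with separation in $(0,d)$. Hence $\mu^\infty$ consists of point masses $m_a$ at sites $a$ that are at least $d$ apart. Fatou's lemma applied to the pairs closer than $d/2$ gives $\Ex\sum_{a\in W}m_a^2\le|W|$ for any open disk $W$. We now use a classical fact about disk packings \cite{fejes}. In a set with separation at least $d$, every Voronoi cell $C_a$ has area at least $\sqrt3d^2/2=1$, with equality only for the regular hexagon of inradius $d/2$ centered at $a$. Stationarity gives $\Ex\sum_{a\in W}|C_a|=P|W|$, where $P$ is the probability that $\mu^\infty\ne0$. Therefore
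\be
0\le\Ex\sum_{a\in W}\big[(m_a-1)^2+(|C_a|-1)\big]\le|W|-2|W|+P|W|\le0 .
\ee
It follows that $P=1$, that all masses are equal to one, and that all cells are regular hexagons. So $\mu^\infty$ is almost surely a translated and rotated copy of $\cL$ with unit masses.

The composition of the bubbles follows from Eq.~(\ref{small}). Let $m_{1a}$ and $m_{2a}$ be the masses of the two components at site $a$, and fix $\epsilon>0$. If $\beta-\alpha\ge\epsilon\delta$, then $g_\perp(0)=o(q)$. Equations~(\ref{lll}), (\ref{short}) and (\ref{moment}), with Fatou's lemma, give $\Ex\sum_{a\in W}m_{1a}m_{2a}=0$, so every bubble is pure. If $\alpha-\beta\ge\epsilon\delta$, then $g_\parallel(0)-g_\perp(0)\le o(q)$, and hence $2g_\parallel(0)/q\le\frac12+o(1)$. The same steps give $\Ex\sum_{a\in W}(m_{1a}^2+m_{2a}^2)\le|W|/2$. Since $m_{1a}+m_{2a}=1$, this forces $m_{1a}=m_{2a}=\frac12$.

It remains to recover the term of order $\delta$, which comes from the finite width of the bubbles. We will show that every nearly optimal sequence satisfies
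\be\label{second}
\liminf\, q\cD\ \ge\ \frac{9\zeta_5}{2\pi}.
\ee
Pass to a subsequence along which $q\cD$ tends to its lower limit and the snapshots converge as above. Fix $t$ and let $h=G_t-f_t\ge0$. At each nonzero $x\in\cL$ this radial function vanishes together with its gradient, and its second radial derivative is $\Delta h(x)\ge0$. Consider Eq.~(\ref{deficit}) with $\ell=L$. We have $B_t-f_t(\xi)=-\frac14\Delta f_t(0)|\xi|^2+O(|\xi|^4)$ and $\int|z|^2e^{-\pi|z|^2/2}d^2z=4/\pi$, so its first term tends to $-\Delta f_t(0)/2\pi$. For the second term we claim that
\be\label{width}
\liminf\int h(z/L)\,u(z)\,d^2z\ \ge\ \frac1{2\pi}{\sum_{x\in\cL}}'\Delta h(x).
\ee

To prove this, fix three positive numbers $r_1$, $r_2$ and $T$. Let $\chi=h$ on the annulus $d/2\le|\xi|\le r_1+1$ and $\chi=0$ elsewhere, and define
\begin{align}
X&=q\iint_{|\xi|\le r_1+r_2+1}\chi(\xi-\xi')\,d\mu(\xi)\,d\mu(\xi'),\nonumber\\
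Y&=\frac q2\iint_{|\xi|\le r_2,\ |\xi-\xi'|\le T/L}|\xi-\xi'|^2\,d\mu(\xi)\,d\mu(\xi'),\\
Z&=\iint_{|\xi|\le r_2,\ |\xi-\xi'|\le d/2}d\mu(\xi)\,d\mu(\xi').\nonumber
\end{align}
Fix a realization for which $\mu\to\mu^\infty$ and no site lies on the circle $|\xi|=r_2$. This excludes only a set of probability zero. Around each site $a$ in a given bounded region we can choose a disk, with radius tending to zero, whose mass tends to one. The mass of the region outside these disks tends to zero. Let $P_a$ be the restriction of $\mu$ to the disk at $a$, normalized to a probability measure. For a unit vector $n$ put
\be
v_a(n)=\frac q2\iint_{|\xi-\xi'|\le T/L}\big[n\cdot(\xi-\xi')\big]^2\,dP_a(\xi)\,dP_a(\xi')\ \le\ \frac{T^2}2 .
\ee

Take two distinct sites $a$ and $b$. Let $n$ be the direction of $a-b$, and let $F(\xi,\xi')=|\xi-\xi'|-|a-b|$. On the two disks Taylor's formula gives $h(\xi-\xi')\ge\max\{\frac12\Delta h(a-b)-o(1),0\}\,F^2$. Let $F_1(\xi)$ be the average of $F$ over $P_b$, and $F_2(\xi')$ its average over $P_a$. After subtraction of their means, these are mutually orthogonal projections of $F$ in $L^2(P_a\otimes P_b)$. Their gradients on the disks are $\pm n+o(1)$. We write each variance as one half of a mean squared difference and keep only the pairs within distance $T/L$. This yields
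\be
q\iint F^2\,dP_a\,dP_b\ \ge\ q\,{\rm Var}\,F_1+q\,{\rm Var}\,F_2\ \ge\ v_a(n)+v_b(n)-o(1).
\ee
We sum over the ordered pairs with $|a|\le r_1+r_2$ and $|a-b|\le r_1$. A site in the disk $|\xi|\le r_2$ occurs in both orders with each of its neighbors within distance $r_1$. By sixfold symmetry, the average of $v_a(n)$ over each shell of neighbors is half the trace of the quadratic form $v_a$. The integrand of $Y$ is bounded by $T^2/2$, so these traces add up to $Y+o(1)$. Thus, almost surely,
\be\label{XY}
X\ \ge\ JY-o(1),\qquad J=\frac12{\sum_{x\in\cL,\ |x|\le r_1}}^{\!\!\!\prime}\ \Delta h(x).
\ee

We must still justify taking expectations. The variable $Z$ converges almost surely to the number of sites in the disk $|\xi|\le r_2$. By Eqs.~(\ref{short}) and (\ref{moment}), its mean converges to the mean $\pi r_2^2$ of that number. Scheff\'e's lemma shows that $Z$ is uniformly integrable. For large $L$ we have $\max\{JY-X,0\}\le JT^2Z/2$, and hence $\Ex X\ge J\,\Ex Y-o(1)$. On the other hand, Eqs.~(\ref{lll}) and (\ref{moment}) give
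\be
\frac{\Ex X}{\pi(r_1+r_2+1)^2}\le\int h(z/L)\,u(z)\,d^2z+o(1),\qquad
\frac{\Ex Y}{\pi r_2^2}\ge\frac\gamma4\int_{|z|\le T}|z|^2e^{-\pi|z|^2/2}\,d^2z .
\ee
In the first inequality we used that the Gaussian part of $g$ is exponentially small on the annulus. The right side of the second tends to $1/\pi$ when the collapse limit is followed by $T\to\infty$. Letting then $r_2\to\infty$ and $r_1\to\infty$ proves Eq.~(\ref{width}).

Poisson summation and Eq.~(\ref{magic}) give $\sum_{x\in\cL}\Delta f_t(x)=-4\pi^2\sum_{p\in\cL^*}|p|^2\hat f_t(p)=0$. The auxiliary function therefore cancels when the two terms of Eq.~(\ref{deficit}) are added, leaving
\be
\liminf\,q\cD_t\ \ge\ \frac1{2\pi}{\sum_{x\in\cL}}'\Delta G_t(x).
\ee
We integrate with respect to $d\tau$, using Fatou's lemma on the left. On the right, the sum and the integral converge absolutely, and $\Delta|x|^{-3}=9|x|^{-5}$. This proves Eq.~(\ref{second}). Inserted in Eq.~(\ref{identity}) together with Eq.~(\ref{small}), it gives a lower bound that coincides with Eq.~(\ref{upper2}).

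We have thus proved the following statements about the phase diagram.

i) The energy $e_0$ is bounded below as $N_v\to\infty$ at fixed $\nu\in(0,\infty]$ if and only if
\be
\alpha\ge\sqrt{\pi/2}\qquad\text{and}\qquad\alpha+\beta\ge\sqrt{2\pi}.
\ee
If $\delta>0$, and either $\beta\ge\alpha$ or $\nu=\infty$, then $e_0\ge\frac32\delta q-(\delta/2+c\eta)/\nu$ in every box.

ii) In the collapse limit (\ref{limit}), the ground-state energy is
\be\label{main}
e_0=\frac32\Big(\frac{\zeta_3}{2\pi^{3/2}}\Big)^{2/3}\delta^{1/3}+\frac{9\zeta_5}{2\pi\zeta_3}\,\delta-\frac{\alpha-\alpha_c}{2\nu}+o(\delta).
\ee
The first two coefficients are approximately $1.291$ and $0.760$. The third term is the leading quantum correction.

iii) In the same limit, consider any sequence of ground states, or more generally of states with $e/e_0\to1$. Every limit in distribution of its rescaled snapshots is almost surely a translated and rotated copy of $\cL$ with unit masses. In the original units the bubbles have, to leading order, $\nu q$ atoms and $q\simeq0.861\,\delta^{-2/3}$ vortices each.

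iv) If $(\alpha-\beta)/\delta$ stays above a positive constant, every bubble of the limit contains the two components in equal amounts. If $(\beta-\alpha)/\delta$ stays above a positive constant, every bubble of the limit contains only one component.

These statements can be compared with the earlier calculations as follows.

a) Reference~\cite{gko} reports collapse for $\alpha<1.25$, but quotes $\alpha<1.12$ on the line $\alpha=\beta$. The latter value corresponds to $2/\sqrt\pi$, where the energy of very elongated cells changes sign. The true threshold on this line is $\alpha_c\simeq1.2533$, because the gas can also collapse into isolated drops. For one component, the stability of a gas with a positive zeroth pseudopotential, here $V_0=\delta/2$, was noted in Ref.~\cite{crs}. Point i) is the two-component form of that criterion.

b) None of the seven lattices of Ref.~\cite{gko} is a ground state close to the boundary, even to leading order in the energy. Each of them has a density with a period of length at most $d$. After division of lengths by $L\to\infty$, a limit of their snapshots is invariant under all translations along some line, which contradicts iii). The lower bounds use the box only through the periodicity of the densities and the divergence of the periods, so this argument also covers lattices that do not fit a square box. It excludes any family of mean-field states with a density period of bounded length.

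c) For a single component we have $g_\perp=0$ and $\esp=0$, and the proof of i)--iii) applies with $\delta=\alpha-\alpha_c$. This confirms the expectation of Ref.~\cite{crs} that the number of vortices per bubble grows without bound. In terms of the pseudopotential ratio $V_2/V_0=\alpha_c/8\delta$ used there, the growth law is $q\simeq2.96\,(V_2/V_0)^{2/3}$. As in classical cluster crystals \cite{likos}, the spacing does not depend on the density. For a rough check at moderate $q$, note that the first three terms of Eq.~(\ref{upper}) are minimized at $s\simeq q+1.52$. Reference~\cite{crs} finds the transitions $4\to5$, $5\to6$, $6\to7$ and $7\to8$ at $V_2/V_0=0.91$, $1.4$, $2.0$ and $2.7$. At these points the formula gives $s=4.3$, $5.2$, $6.2$ and $7.3$.

The results are asymptotic, and we have not determined how far the bubble phase extends from the boundary. Point iii) describes any fixed number of lattice spacings as $\delta\to0$, and it does not assert long-range order or phase coherence at fixed $\delta$. The distribution of the two species among the pure bubbles is not resolved at the order of Eq.~(\ref{main}). At finite $\nu$, the part of the edge $\alpha+\beta=2\alpha_c$ away from the corner $\alpha=\beta=\alpha_c$ is covered only by i).

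In summary, we have found the exact collapse boundary of the dipolar two-component Bose gas in the lowest Landau level. We have proved that the ground states next to it form triangular crystals of mixed or pure bubbles, and we have obtained their energy through order $\delta$. For $\beta\ge\alpha$ and near the corner of the boundary, this holds for the full many-body problem at every filling factor. The bubble spacing diverges as $\delta^{-1/3}$ and is independent of the atom number to leading order, which offers a direct signature of this phase in density images.

\end{document}
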